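# Rings and spots in the PDE model of chemotactic *E. coli* colonies

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the reaction-diffusion-chemotaxis system of Aotani, Mimura and Mollee for colonies of *Escherichia coli* in a planar dish. For an explicit singular family of coefficients, we determine where the final colony lies. Slightly below a critical nutrient level, the colony is uniform. Slightly above it, the colony concentrates on a set given by an elementary geometric rule. This rule produces concentric rings and interdigitated arrays of spots, with an explicit spacing which depends on the nutrient.

## 1. Introduction

Budrene and Berg [5, 6] found that chemotactic *E. coli* growing in soft agar leave behind regular figures, such as rings and arrays of spots, and that the figure depends on the amount of nutrient. They suggested that proliferation, nutrient consumption, secretion of an attractant and chemotaxis are enough to explain this.

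Several models of Keller–Segel type have been proposed to test this idea, see *e.g.* [4, 18]. Aotani, Mimura and Mollee [2] distinguished active bacteria $u$ from inactive bacteria $w$. With an attractant $c$ and a nutrient $n$, their system reads
$$
\begin{aligned}
u_t&=\Delta u-\nabla\cdot(u\nabla\chi(c))+g(u)nu-b(n)u,\\
c_t&=d_c\Delta c+\alpha u-\beta c,\\
n_t&=d_n\Delta n-\gamma g(u)nu,\\
w_t&=b(n)u,
\end{aligned}\tag{1.1}
$$
and its numerical solutions resemble the experiments.

Celiński, Hilhorst, Karch, Mimura and Roux [7] proved that $u\to0$ and $w\to w_\infty(x)$ as $t\to\infty$, in dimension one and for small data in dimensions two and three. They left open the shape of the final colony $w_\infty$, which is what the model was designed to explain. Rigorous results on patterns in related chemotaxis systems concern the early stage of an instability [12], spikes [16] and travelling waves [13]. To our knowledge, no theorem describes a pattern $w_\infty$ for system (1.1).

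The aim of this work is to prove such a theorem in two dimensions, without symmetry assumptions, in a singular range of parameters. The mechanism is as follows. The bacteria invade the dish, and the attractant slowly rises towards a threshold at which chemotaxis sets in. Each place reaches it in the order in which it was invaded. An aggregate born at one place absorbs cells, and the Gaussian tail of the resulting deficit keeps other places below the threshold.

Threshold nucleation followed by depletion is the classical explanation of Liesegang bands [15], studied rigorously in one dimension in [14]; such bands may also degenerate [8]. Our geometric rule is related to the inhibition rules of phyllotaxis [10]. The proof adapts the entropies of Plotnikov [17], the exponential weights of Davies [9], and the logarithmic transformation of Evans and Souganidis [11].

**Notation.** The letter $C$ denotes positive constants independent of the large parameter $L$, and $o(1)$ refers to $L\to\infty$. Balls are intersected with the domain under consideration. We write $\Lambda_\varepsilon$ for the closed $\varepsilon$-neighborhood of a set $\Lambda$ in $\overline\Omega$.

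## 2. Results and comments

Let $\Omega\subset\mathbb R^2$ be a smooth bounded convex domain containing $0$. We consider (1.1) in $\Omega_L=L\Omega$, with Neumann boundary conditions for $u,c,n$.

**Assumptions 2.1.**

(i) The function $g\in C^1$ is increasing and bounded, and $g(s)=s$ for $s\le2$. Moreover $d_n=\gamma=1$, the rate $b$ is constant, and
$$K=L^{9/4},\qquad \omega=\log L,\qquad \alpha=\beta=\omega/K,\qquad \eta=e^{-L^2},\qquad b=h=e^{-L^3}.$$

(ii) Put $c^*=\exp(b^{-2})$. Let $\rho$ be the continuous function which equals $1$ for $c\le1$, is affine on $[1,1+\eta]$, equals $Kc$ on $[1+\eta,c^*]$, and is constant afterwards. The function $\chi$ is the mollification of $\log\rho$ with a kernel supported in $[-d_c,d_c]$.

(iii) A nonempty compact set $E\subset\overline\Omega$ marks the inoculum. The datum $u_0$ is smooth, with $\partial_\nu u_0=0$ and $0\le u_0\le\frac34$. It is at least $\frac12$ within distance $L^{1/4}$ of $LE$ and vanishes beyond distance $L^{1/2}$. For a constant nutrient level $N$,
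$$n_0=N-u_0,\qquad w_0=0,\qquad c_0(x)=\beta L^2p(|x|/h)+\beta L\,\zeta(x/L).$$
Here $\zeta\ge0$ is a fixed Lipschitz function, possibly zero, and $p$ is $1$-periodic with $p(s)=(1-L^3|s|)_+$ for $|s|\le\frac12$.

Thus the bacteria ignore the attractant below the level $1$, follow the Weber–Fechner law above it, and finally saturate. The datum $c_0$ tends to zero as $L\to\infty$. Its first term is a microscopic ripple which plays the role of noise. As in the simulations of [7], $b$ is constant. The local existence result [7, Proposition 3.1] applies: a unique classical solution exists as long as $\|u\|_\infty+\|c\|_{W^{1,q}}$ stays bounded, for a fixed $q>2$.

The pattern is determined by the function
$$T(\xi)=\sqrt2\,\operatorname{dist}(\xi,E)-\zeta(\xi).$$

**Definition 2.2.** Let $a>0$. A point $y\in\overline\Omega$ *shields* $\xi\in\overline\Omega$ if
$$|\xi-y|^2<4a\big(T(\xi)-T(y)\big).$$
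A compact set $\Lambda\subsetneq\overline\Omega$ is an *$a$-pattern* if the following conditions hold.

- (P1) $T$ takes finitely many values on $\Lambda$.
- (P2) Every point of $\overline\Omega\setminus\Lambda$ is shielded by a point of $\Lambda$.
- (P3) Every $y\in\Lambda$ is a limit of points $\xi$ such that $|\xi-y'|^2>4a(T(\xi)-T(y'))$ for all $y'\in\Lambda$ with $T(y')<T(y)$.

To construct $\Lambda$, one goes through the dish in the order of increasing $T$ and keeps each point which is not shielded by a point kept earlier.

**Theorem 2.3.** *Let Assumptions 2.1 hold with $N=1+e^{-aL}$, and let $\Lambda$ be an $a$-pattern. Fix $\varepsilon>0$ and a relatively open set $V\subset\overline\Omega$ which meets $\Lambda$ and whose relative boundary does not. For all large $L$, and all $d_c>0$ sufficiently small depending on $L$ and the data, the solution is global, and $u\to0$, $w\to w_\infty$ uniformly as $t\to\infty$. Moreover:*

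*(i) the set $\{\xi:\sup_{t>0}c(L\xi,t)>1\}$, where aggregation occurs, is within Hausdorff distance $\varepsilon$ of $\Lambda$;*

*(ii) the total mass of $w_\infty$ is $(1+o(1))|\Omega|L^2$, and*
$$\int_{\Omega_L\setminus L\Lambda_\varepsilon}w_\infty\,dx\le L^{-1/5};$$

*(iii) every isolated part of the pattern is present in the final colony:*
$$\int_{LV}w_\infty\,dx\ge L^{1/5}.$$

In the next two statements, $\Omega=B_R(0)$, $\lambda=4\sqrt2\,a$, the ratio $R/\lambda>1$ is not an integer, and $J=\lfloor R/\lambda\rfloor$.

**Corollary 2.4 (rings).** *For a central inoculum, $E=\{0\}$ and $\zeta=0$, Theorem 2.3 holds with*
$$\Lambda=\bigcup_{k=0}^J\{|\xi|=k\lambda\}.$$
*In the original variables, the distance between consecutive rings is*
$$4\sqrt2\,\log\frac1{N-1}.$$

**Corollary 2.5 (spots).** *Let $E=\partial\Omega$ and let $m$ be large. There is a function $\zeta$, supported near $m$ equally spaced points of the rim, for which Theorem 2.3 holds with the interdigitated array*
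$$\Lambda=\big\{r_ke^{i\pi(2j+k)/m}:\ 0\le k\le J,\ 0\le j<m\big\},\qquad r_k=R-k\lambda+O(m^{-2}).$$

**Proposition 2.6 (low nutrient).** *If $N=1-e^{-aL}$ and $d_c<e^{-aL}$, then $\|w_\infty-1\|_\infty\to0$ as $L\to\infty$.*

The coefficients in Assumptions 2.1 do not depend on $a$, and one value of $d_c$ serves any finite set of values of $a$. Hence the same bacteria, in the same dish, form a uniform lawn or different numbers of rings according to the nutrient level alone. The spacing is not encoded in $u_0$ or $c_0$. If $u_0$ is radial in Corollary 2.4, uniqueness shows that the rings have uniform density. In Corollary 2.5, only the outer row is marked in the data.

The result has limitations. The regime is singular: the nutrient is close to its critical level, and the attractant is slow, whereas the simulations in [7] use $d_c=10$. We do not determine how the mass is shared among the components of $\Lambda$. Our spot arrays come from inoculation at the rim, and we do not obtain chevrons.

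## 3. Preliminary results for a non-diffusing attractant

Until the end of Section 5, we put $\delta=e^{-aL}$, $N=1+\delta$, and study the problem with $d_c=0$ and $\chi=\log\rho$. With
$$z=u/\rho(c),\qquad F(c)=c/\rho(c),\qquad r=g(u)n-b,$$
it becomes
$$(\rho z)_t=\nabla\cdot(\rho\nabla z)+r\rho z,\qquad c_t=\beta(u-c)=\beta\rho\,(z-F),\qquad n_t=\Delta n-g(u)nu, \tag{3.1}$$
with $\partial_\nu z=\partial_\nu n=0$. We consider any continuous solution with $z\in W^{2,1}_6$ and $\nabla c\in L^\infty_tL^{12}_x$ on bounded time intervals. Lemma A.2 provides such solutions, and our estimates are uniform over them.

Wherever $\rho'\ne0$, we have $\rho'\ge K$ and $1/K\le F\le1$. In particular,
$$\rho_t\ge\omega\rho/5\qquad\text{if } z\ge\tfrac12,\ \ \rho\ge4,\ \ c<c^*. \tag{3.2}$$

Definition 2.2 is unchanged by adding a constant to $T$, so we replace $T$ by $T+\tau_0$, where $\tau_0=1+\max\zeta$. We set
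$$\sigma=\beta L^2,\qquad \bar\tau=\max T+2+(\operatorname{diam}\Omega)^2/a,$$
and define $t_0$ by $(N-\sigma)e^{-\beta t_0}=\delta e^{\beta L\tau_0}$. Then $L^{3.2}\le t_0\le L^4$. We abbreviate $p=p(|x|/h)$.

**Lemma 3.1.** *We have $c<1$ for $t\le t_0$, as well as $n(t_0)\le b^2$ and $0\le N-u(t_0)\le L^5b$. Uniformly for $x=L\xi$ and $t=t_0+L\tau$ with $0\le\tau\le\bar\tau$,*
$$c=1+\beta\delta L\big[\tau-T(\xi)-(1+o(1))L(1-p)+o(1)\big]+\beta\int_{t_0}^te^{-\beta(t-s)}(u-N)\,ds. \tag{3.3}$$

*Proof.* As long as $c<1$, we have $(u+n)_t=\Delta(u+n)-bu$, so $N(1-bt)\le u+n\le N$. Hence $c\le N-(N-c_0)e^{-\beta t}<1$ for $t\le t_0$.

For $t\le CL$, the function $u/N$ differs by $o(1)$ from the solution of
$$v_t=\Delta v+N^2v^2(1-v),\qquad v(0)=u_0/N.$$
We claim that $v\to1$ for $t\ge(\sqrt2\operatorname{dist}(\xi,E)+\varepsilon)L$, and $v\to0$ for $t\le(\sqrt2\operatorname{dist}(\xi,E)-\varepsilon)L$.

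By Aronson and Weinberger [3], the solution of $v_t=\Delta v+v^2(1-v)$ in $\mathbb R^2$ which starts from $\frac13$ times the indicator of a large disk tends to $1$ on $\{|x|\le st\}$ for each $s<1/\sqrt2$. It is radially nonincreasing. By convexity, its translates centered on $LE$ are subsolutions of the Neumann problem. This proves the first claim.

For the second claim, use the wave profile $U(s)=(1+e^{s/\sqrt2})^{-1}$, which is convex for $s\ge0$. Fix $x$ and a small $\varepsilon'>0$. Let $\varrho$ be a smooth radially nondecreasing function which equals $|\cdot-x|$ outside $B_{\varepsilon'L}(x)$, with $|\nabla\varrho|\le1$ and $\Delta\varrho\le C/L$. For $s>1/\sqrt2$ and $R'=\operatorname{dist}(x,\operatorname{supp}u_0)-3$, the function $U(R'-st-\varrho)$ is a supersolution as long as $R'-st\ge\varepsilon'L$. The claim follows.

After time $CL$, we thus have $u\ge\frac12$, and $n$ decays at rate at least $\frac14$. This gives the bounds at $t_0$, and also
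$$\theta(x):=\int_0^{t_0}e^{\beta s}(N-u)\,ds=L\big(\sqrt2\operatorname{dist}(\xi,E)+o(1)\big).$$
Finally,
$$c=N-e^{-\beta t}(N-c_0+\beta\theta)+\beta\int_{t_0}^te^{-\beta(t-s)}(u-N)\,ds.$$
Expanding with $\beta L\to0$ and $\sigma\to0$, we obtain (3.3). ∎

*Proof of Proposition 2.6.* Here $c\le N<1-d_c$ for all times, so chemotaxis never acts. The spreading argument above gives $u=1+o(1)$ and $n\le b^2$ at time $L^4$. Afterwards $u_t=\Delta u-b(1+o(1))u$, and hence $w_\infty=b\int_0^\infty u\,dt=1+o(1)$. ∎

For $t\ge t_0$, we have $-b\le r\le-b+Cb^2$. The next inequality is the main tool. For a convex function $\Phi$, put
$$H(z)=z\Phi'(z)-\Phi(z),\qquad \Psi(c)=\int_0^cH(F(s))\rho'(s)\,ds,\qquad e=\rho\,\Phi(z)+\Psi(c).$$
Multiplying the first equation of (3.1) by $\Phi'(z)$ gives
$$e_t-\nabla\cdot(\rho\nabla\Phi(z))+\rho\,\Phi''|\nabla z|^2+\big(H(z)-H(F)\big)\rho_t\le r\,\Phi'(z)\,u. \tag{3.4}$$
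Equality holds for smooth $\Phi$, and piecewise smooth $\Phi$ are treated by approximation. Since $H$ is nondecreasing and $\rho_t$ has the sign of $z-F$, the last term on the left is nonnegative.

**Lemma 3.2.** *For $t\ge t_0$,*
$$K^{-1}e^{-b(t-t_0)}\le z\le N,\qquad c\le e^{2\omega(t-t_0)},\qquad \int u+\int c\le CL^2,\qquad \int_{t_0}^\infty\!\!\int\rho|\nabla z|^2\le CL^2.$$
*If $c(x,\hat t)\ge1+2\eta$, then $c\ge1+\eta$ and $(\log c)_t=\omega z-\beta$ at $x$ for $\hat t\le t\le t_0+L^{20}$.*

*Proof.* We have
$$z_t=\Delta z+\nabla\log\rho\cdot\nabla z+(r-\rho_t/\rho)z,$$
where $\rho_t\ge0$ if $z\ge1$, and $\rho_t\le0$ if $z\le1/K$. The bounds on $z$ follow from the maximum principle. The bound on $c$ follows from $c_t\le\beta N\rho$. In particular, $c<c^*$ until $t_0+L/b$.

The mass bounds come from conservation of $\int(u+n+w)$, and the gradient bound is (3.4) with $\Phi=z^2/2$. Finally, $(\log c)_t=\omega z-\beta\ge-\beta b(t-t_0)$ while $c\ge1+\eta$, and $bL^{40}\ll\eta$. ∎

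Until $c$ reaches $1$ at a given point, we have $u=z\le N$ there. Thus (3.3) yields two facts:
$$
\begin{gathered}
c(L\xi,t)<1\quad\text{for } t\le t_0+L(T(\xi)-o(1)),\\
c<1-\beta\delta\quad\text{on }\{p=0\}\text{ for } t\le t_0+\bar\tau L.
\end{gathered}\tag{3.5}
$$
Note that $|\{p>0\}|\le C/L$.

The ripple in $c_0$ prevents the solution from lingering in the unstable range $1<c<1+\eta$.

**Lemma 3.3.** *For $t_0\le t\le t_0+\bar\tau L$, we have $|\{x:|c(x,t)-1|\le2\eta\}|\le e^{-L^2/3}$.*

*Proof.* By (3.5), it suffices to consider $\{p>0\}$. This set is a union of radial segments $I$, of length at most $h$, on which $p$ is affine. The integral of $|\nabla z|$ over $\Omega_L\times(0,t_0+\bar\tau L)$ is at most $L^C$. Hence the segments with $\int dt\int_I|\nabla z|>\sqrt h$ fill a set of measure at most $L^C\sqrt h$.

On any other segment, take points $x,x'$ at which the values of $p$ differ by at least $e^{-L^2/2}$, the larger being at $x$. Put $Y=c(x,\cdot)-c(x',\cdot)$. Since $\rho$ is nondecreasing,
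$$Y_t\ge-\beta Y-e^{C\omega L}|z(x,\cdot)-z(x',\cdot)|\qquad\text{while } Y\ge0.$$
Therefore
$$Y\ge\tfrac14\delta\sigma e^{-L^2/2}-e^{C\omega L}\sqrt h>4\eta.$$
So at each time, the set in question occupies at most the fraction $e^{-L^2/2}$ of such a segment. ∎

## 4. Nucleation of aggregates

We measure the cell deficit by $D=N-z\ge0$. It suffices to prove our estimates along a subsequence of an arbitrary sequence $L\to\infty$.

We begin with an upper bound on the deficit away from aggregates.

**Lemma 4.1.** *Let $t_0<t''<t'\le t_0+L^2$ with $t'-t''\ge\varepsilon L$, and let $0<\vartheta\le\frac14$. Define*
$$P(t)=\{x:|x-x_0|^2<4(t'-t)\log(1/\vartheta)\},\qquad X=\sup_{t_0\le t\le t''}\int_{P(t)}(\rho-1)\,dx.$$
*Then, for $t_0\le t\le t''$ and large $L$,*
$$\int_{B_1(x_0)}D^2\,dx\le L^C(\vartheta^2+X+b).$$

*Proof.* Take $\Phi=(N-z)^2/2$, so that $H=(z^2-N^2)/2$. Then
$$|e-D^2/2|\le C(\rho-1),\qquad e\ge-N(\rho-1)z. \tag{4.1}$$
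Let $\phi=-|x-x_0|^2/(4(t'-t))$ and $W=(e^\phi-\vartheta)_+$. We have $\phi_t+|\nabla\phi|^2=0$ and $|\nabla\phi|\le C$. Hence, on the support of $W$,
$$WW_t+|\nabla W|^2=(W+\vartheta)\vartheta|\nabla\phi|^2\le L^{-2}W^2+CL^2\vartheta^2.$$
Testing (3.4) with $W^2$, we obtain
$$\frac{d}{dt}\int eW^2\le\int D^2(WW_t+|\nabla W|^2)+CX+CbL^2\le2L^{-2}\int eW^2+L^C(\vartheta^2+X+b).$$
We conclude by the Gronwall lemma, since $D(t_0)\le L^5b$ and $W\ge\frac12$ on $B_1(x_0)$. ∎

We call $y\in\overline\Omega$ a *nucleus* if the following holds for every $\varepsilon>0$ and all large $L$. There are a time $\hat t\in[t_0,\,t_0+L(T(y)+\varepsilon)]$ and a probability measure $\mu$ with density at most $e^{C\omega L}$, carried by the intersection of a unit ball with $B_{\varepsilon L}(Ly)\cap\{c(\cdot,\hat t)\ge1+2\eta\}$, such that
$$\int_{\hat t}^t\!\int z\,d\mu\,ds\le\frac{t-\hat t}K+\frac{CL}\omega\qquad\text{for }\hat t\le t\le t_0+L^{20}. \tag{4.2}$$

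To bound the deficit from below, define
$$\ell=\Big(\log\frac{1/2+2\delta}{D+\delta}\Big)_+,\qquad I_L(\xi,\tau)=\frac1L\,\ell(L\xi,t_0+L\tau).$$
Then $0\le I_L\le a$ and $D+\delta\ge\frac12e^{-\ell}$. Let $I$ be a weak limit of $I_L$ on $\Omega\times(0,\bar\tau)$.

**Lemma 4.2.** *For every nucleus $y$ and almost all $(\xi,\tau)$ with $\tau>T(y)$,*
$$I(\xi,\tau)\le\frac{|\xi-y|^2}{4(\tau-T(y))}.$$

*Proof. Step 1: Local energy bound.* We have $\ell=\Phi(z)$, where $\Phi$ is convex, vanishes for $z\le\frac12$, and satisfies $\Phi''\ge(\Phi')^2$. Moreover, $H=0$ for $z\le\frac12$, and $H\ge\frac12$ for $z>\frac12$. Since $H(F)\le C/(\delta+\rho-1)$ for $\rho\le3$, and $H(F)=0$ for larger $\rho$ with $c<c^*$, we get $0\le\Psi\le CL$.

Let $G=\{\rho\ge4,\ z>\frac12\}$. By (3.2) and (3.4),
$$e_t-\nabla\cdot(\rho\nabla\ell)+\rho|\nabla\ell|^2+\tfrac1{10}\omega\rho\mathbf 1_G\le0. \tag{4.3}$$
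Test this with $W=e^{-|x-x_0|}$. Since $\nabla\ell=0$ where $z\le\frac12$,
$$\rho|\nabla\ell||\nabla W|\le\tfrac12\rho|\nabla\ell|^2W+\tfrac12(4+\rho\mathbf 1_G)W.$$
As $\omega\to\infty$, the term with $\mathbf 1_G$ is absorbed. Uniformly in $x_0$, we obtain
$$\int_{t_0}^{t_0+\bar\tau L}\!\!\int_{B_2(x_0)}\big(\rho|\nabla\ell|^2+\omega\rho\mathbf 1_G\big)\le CL. \tag{4.4}$$

*Step 2: A Hamilton–Jacobi inequality.* In the variables $(\xi,\tau)$, inequality (4.3) gives
$$\partial_\tau(\rho I_L+\Psi/L)-L^{-1}\nabla\cdot(\rho\nabla I_L)+|\nabla I_L|^2\le0.$$
By (4.4), the flux $\rho\nabla I_L$ is bounded in $L^1$, and $\nabla I_L$ is bounded in $L^2$. By (3.5) and (4.4),
$$(\rho-1)I_L+\Psi/L\le C\mathbf 1_{\{p>0\}}+a\rho\mathbf 1_G\to0\quad\text{in }L^1.$$
Weak lower semicontinuity yields $I_\tau+|\nabla I|^2\le0$ in the sense of distributions. Mollifications of $I$ satisfy the same inequality. Integrating along segments, we find for almost all pairs of points with $\tau'<\tau$ that
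$$I(\xi,\tau)\le I(\xi',\tau')+\frac{|\xi-\xi'|^2}{4(\tau-\tau')}. \tag{4.5}$$

*Step 3: The value at the nucleus.* Let $\bar\ell$ be the time average of $\ell$ over $\tau\in[T(y)+\varepsilon,T(y)+2\varepsilon]$. Since $\ell\le2aLz$, estimate (4.2) gives $\int\bar\ell\,d\mu=o(L)$. By (4.4), we have $\int_{B_2(x_0)}|\nabla\bar\ell|^2\le C/\varepsilon$ for all $x_0$.

By Lemma A.1, the mean of $\bar\ell$ on the unit ball carrying $\mu$ is at most $o(L)+C\sqrt{\omega L/\varepsilon}=o(L)$. The means on neighboring unit balls differ by at most $C/\sqrt\varepsilon$. Hence the mean of $I$ on $B_\varepsilon(y)\times[T(y)+\varepsilon,T(y)+2\varepsilon]$ is at most $C\sqrt\varepsilon$, with $C$ independent of $\varepsilon$. We average (4.5) over this cylinder and let $\varepsilon\to0$. ∎

We call $x\in\overline\Omega_L$ *$\kappa$-protected* if, for some $\hat t\le t_0+\bar\tau L$, we have $c(x,\cdot)<1$ on $[0,\hat t]$ and
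$$\int_{t_0}^{\hat t}D(x,s)\,ds\ge\delta e^{\kappa L}.$$
While $c\le1$, the equation for $c$ reads
$$\big(e^{\beta(t-t_0)}(c-1)\big)_t=\beta e^{\beta(t-t_0)}(z-1),\qquad z-1=\delta-D.$$
Hence a protected point satisfies $c<1$ as long as
$$\int_{t_0}^te^{\beta(s-t_0)}\|(z-1)_+\|_\infty\,ds\le\tfrac12\delta e^{\kappa L}. \tag{4.6}$$
Since $z-1\le\delta$, this holds at least until $t_0+L^2$.

**Lemma 4.3.** *(a) If $\xi$ is shielded by a nucleus, there are $\kappa,\varepsilon>0$ such that all points of $LB_\varepsilon(\xi)$ are $\kappa$-protected for large $L$.*

*(b) If a nucleus exists, all points outside a set of measure $C/L$ are $(a/3)$-protected.*

*Proof.* (a) By Lemma 4.2, there are $\tau'<T(\xi)$ and $\kappa>0$ such that $I<a-3\kappa$ almost everywhere near $(\xi,\tau')$. Choose $\varepsilon_0$ so that $T>\tau'+\varepsilon_0$ on $B_{\varepsilon_0}(\xi)$, and then $\varepsilon\ll\min(\varepsilon_0,\kappa)$.

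By weak convergence, there are a time $s\in t_0+L(\tau'-\varepsilon,\tau')$ and a set $Q\subset LB_\varepsilon(\xi)$ of measure $1$ on which
$$D(\cdot,s)\ge M:=\tfrac13\delta e^{2\kappa L}.$$
By (3.5), we have $c<1$ in $LB_{\varepsilon_0}(\xi)$ until $s+2\varepsilon L$. There, $D_t-\Delta D=-rz\ge0$.

Let $W$ be the solution of the heat equation in $\mathbb R^2$ with $W(s)=M\mathbf 1_Q$. By convexity, $\partial_\nu W\le0$ on $\partial\Omega_L$. On the circle $|x-L\xi|=\varepsilon_0L$, we have
$$W\le Me^{-(\varepsilon_0-\varepsilon)^2L/(8\varepsilon)}.$$
On $LB_\varepsilon(\xi)\times[s+\varepsilon L,s+2\varepsilon L]$, we have $W\ge Me^{-\varepsilon L}/(CL)$. By comparison, $D\ge\delta e^{\kappa L}$ on the latter set.

(b) Now let $\bar\ell$ be the average of $\ell$ over $\tau\in[\bar\tau-1,\bar\tau]$. On this interval, $I\le a/4$ by Lemma 4.2 and the choice of $\bar\tau$. By (4.4), the means of $\bar\ell$ on neighboring unit balls differ by at most $C$. Weak convergence therefore implies that all these means are at most $aL/3$.

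The Poincaré–Sobolev inequality in $L^4$ on unit balls gives $|\{\bar\ell>aL/2\}|\le CL^{-2}$. Outside this set, the Jensen inequality yields $\int D\,ds\ge\delta e^{aL/3}$. We also remove $\{p>0\}$ and apply (3.5). ∎

**Lemma 4.4.** *Every point of $\Lambda$ is a nucleus.*

*Proof.* We use induction over the finitely many values of $T$ on $\Lambda$. Let $y\in\Lambda$, and suppose that all points of the compact set $\Lambda'=\Lambda\cap\{T<T(y)\}$ are nuclei.

Let $(\xi,\tau)$ be a limit of rescaled points at which $c>1$, with $\tau\le\bar\tau$. By (3.5), $\tau\ge T(\xi)$. By (P2) and Lemma 4.3(a), either $\xi\in\Lambda'$ or $T(\xi)\ge T(y)$.

Fix a small $\varepsilon>0$. By (P3), we can choose $\xi'$ close to $y$, numbers $T(\xi')<\tau''<\tau'<T(y)+\varepsilon$, and $\kappa\in(0,1)$, so that the paraboloid
$$\{(\xi,\tau):|\xi-\xi'|^2\le4(a+\kappa)(\tau'-\tau)\}$$
has two properties:

- it contains no point $(y',\tau)$ with $y'\in\Lambda'$ and $\tau\ge T(y')$;
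- its part with $\tau\ge T(y)$ lies over $B_{\varepsilon/2}(y)$.

For large $L$, all points of the paraboloid with $c>1$ then lie over $B_\varepsilon(y)$.

Apply Lemma 4.1 with $x_0=L\xi'$, $\vartheta=\delta e^{-\kappa L}$, and the times $t'',t'$ corresponding to $\tau'',\tau'$. We claim that $X>\vartheta^2$. Otherwise, $\int_{B_1(x_0)}D^2\le L^C\vartheta^2$ up to time $t''$. The set $Q=B_1(x_0)\cap\{p\ge1-L^{-2}\}$ has measure at least $L^{-5}/C$. Since $u\ge z$ and $\tau''>T(\xi')$, formula (3.3) gives
$$X\ge\int_Q\big(c(x,t'')-1\big)\,dx\ge C^{-1}\beta\delta L|Q|-\beta L^C\vartheta\gg\vartheta^2,$$
which is a contradiction.

Thus $\int_{P(\hat t)}(\rho-1)>\vartheta^2$ at some $\hat t\le t''$. By Lemma 3.3, the points with $c<1+2\eta$ contribute at most $2Ke^{-L^2/3}$. Hence some unit ball contains a set $Q'\subset B_{\varepsilon L}(Ly)$ on which $c(\cdot,\hat t)\ge1+2\eta$, and such that $\int_{Q'}c(x,\hat t)\,dx\ge e^{-CL}$.

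Let $\mu$ be the normalization of $c(x,\hat t)\mathbf 1_{Q'}dx$. By Lemma 3.2, its density is at most $e^{C\omega L}$. The same lemma and the Jensen inequality give
$$\int_{\hat t}^t\!\int(\omega z-\beta)\,d\mu\,ds=\int\log\frac{c(x,t)}{c(x,\hat t)}\,d\mu\le\log\frac{\int_{Q'}c(x,t)\,dx}{\int_{Q'}c(x,\hat t)\,dx}\le CL.$$
This is (4.2). ∎

## 5. Large time behavior of solutions

We decrease $\varepsilon$ so that $\Lambda_{3\varepsilon}\neq\overline\Omega$ and $\Lambda_{3\varepsilon}$ does not meet the relative boundary of $V$. By (P2), Lemmas 4.3 and 4.4, and compactness, there are $\kappa>0$ and a set $A$ such that
$$A\subset L\Lambda_\varepsilon,\qquad |A|\le C/L,\qquad\text{every point outside }A\text{ is }\kappa\text{-protected}.$$
Put $S=L^{7/4}$ and $t_1=t_0+2S$. Until $t_1$, we have $\rho=1$ outside $A$.

**Lemma 5.1.** *We have $\int_{A\cap LV}(c(x,t_1)-2)_+\,dx\ge L^{1/4}/C$.*

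*Proof.* Choose a cutoff $\varphi$ which equals $1$ on $L(V\cap\Lambda_{2\varepsilon})$ and vanishes outside $L(V\cap\Lambda_{3\varepsilon})$, with $|\nabla\varphi|\le C/L$. Apply Lemma 4.1 with $t''=t_1$, $t'=t_0+3S$ and $\vartheta=e^{-L^{1/4}/C}$, where $C$ is so large that $X=0$. It gives
$$\int_{\operatorname{supp}\nabla\varphi}D^2\,dx\le e^{-L^{1/4}/C}\qquad\text{for } t_0\le t\le t_1.$$
Test (3.4) with $\varphi^2$, for $\Phi=D^2/2$, and use (4.1). For $t_0+S\le t\le t_1$, we obtain
$$N\int_{A\cap LV}u(x,t)\,dx\ge\frac12\int_{t_0}^{t_0+S}\!\!\int|\nabla z|^2\varphi^2-o(1).$$

Take the measure $\mu$ of a nucleus in $V$, and let $\bar D$ be the average of $D$ over $[\hat t,t_0+S]$. By (4.2), $\int\varphi\bar D\,d\mu\ge\frac12$, while $\varphi\bar D$ vanishes on a unit ball. Lemma A.1 gives $\|\nabla(\varphi\bar D)\|_2^2\ge1/(C\omega L)$. Consequently,
$$\int_{A\cap LV}u(x,t)\,dx\ge\frac{S}{C\omega L}\qquad\text{for } t_0+S\le t\le t_1.$$
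Integrating $c_t=\beta(u-c)$, with $\beta S\to0$, we find
$$\int_{A\cap LV}c(x,t_1)\,dx\ge\frac{\beta S^2}{C\omega L}=\frac{L^{1/4}}C.$$
It remains to recall that $|A|\le C/L$. ∎

Next, we show that aggregates keep their mass, apart from inactivation.

**Lemma 5.2.** *For measurable $G\subset A$ and $t_0\le t'\le t\le t_0+L/b$,*
$$\int_G(c(x,t)-2)_+\,dx\ge e^{-b(t-t')}\int_G(c(x,t')-2)_+\,dx-Cb(t-t_0)L^{-1/4}.$$

*Proof.* Let $z_*=(1-b/\beta)/K$, and apply (3.4) with $\Phi=v:=(z_*-z)_+$. Here $\Psi=0$ and $v(t_0)=0$, and
$$\frac d{dt}\int\rho v\le z_*\int_{\{z<z_*\}}(\rho_t+b\rho).$$
Where $c>1$ and $z<z_*$, the bounds $\rho'\ge K$ and $F\ge1/K$ give
$$\rho_t\le\omega\rho(z-1/K)=-\rho(b+\omega v).$$
Therefore
$$\omega\int_{t_0}^t\!\int_{\{c>1\}}\rho v\le b|\Omega_L|(t-t_0).$$
Where $c>2$, we have $c_t=c(\omega z-\beta)\ge-bc-\omega\rho v/K$. We integrate this inequality, using $|G|+|\Omega_L|/K\le CL^{-1/4}$. ∎

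**Lemma 5.3.** *Outside $A$, we have $c<1$ for all times.*

*Proof.* It suffices to verify (4.6) for all $t$. For $t_1\le t\le t_0+L^{20}$, Lemmas 3.2, 5.1 and 5.2 give
$$\int D\ge\int(u-z)\ge\frac12\int(c-2)_+\ge L^{1/4}/C.$$
Hence $|\{z\le1\}|\ge1$.

For $q\ge2$, put $f=(z-1)_+^{q/2}$ and $Y_q=\int\rho f^2$. For $\Phi=(z-1)_+^q$, we have $\Psi=0$ and $H\ge qf^2$. Thus (3.2) and (3.4) yield
$$Y_q'+2\int|\nabla f|^2+q\int_{\{\rho\ge4\}}\rho f^2\le0,\qquad Y_q\le\delta^q|\Omega_L|.$$
By Lemma A.1, $\int f^2\le CL^2\omega\int|\nabla f|^2$. Therefore
$$Y_2(t)\le\delta^2|\Omega_L|e^{-2k(t-t_1)},\qquad k=\frac1{CL^2\omega}.$$

For $q\ge4$, the Nash inequality gives $Y_q'+qY_q\le Cq^2Y_{q/2}^2$. So the numbers $Z_q=\sup_te^{qk(t-t_1)}Y_q(t)$ satisfy
$$Z_q\le\delta^q|\Omega_L|+CqZ_{q/2}^2.$$
Iterating over $q=4,8,\dots$, as in Alikakos [1], we obtain
$$\|(z-1)_+\|_\infty\le C\delta Le^{-k(t-t_1)}.$$

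At time $t_2=t_0+L^{19}$, the right-hand side is below $b$. From then on, the maximum principle gives $z\le\max\{1,(1+b)e^{-b(t-t_2)/2}\}$, so $z\le1$ after $t_2+2$. Since $k\gg\beta$, the integral in (4.6) never exceeds $\delta L^C$. ∎

**Proposition 5.4.** *For problem (3.1),*
$$\int_{A\cap LV}w_\infty\ge L^{1/4}/C,\qquad \int_Aw_\infty\ge N|\Omega_L|-C\omega^2L^{-1/4},\qquad\int_{\Omega_L}w_\infty\le N|\Omega_L|.$$
*Moreover, for fixed $L$, we have $u,c\to0$ uniformly and exponentially, at a rate independent of the solution.*

*Proof.* The third inequality is conservation of mass. For $t_0\le t'\le t_0+L^{20}$ and $t''=t'+3\omega/b$,
$$w_\infty\ge b\int_{t'}^{t''}u\,dt\ge b\int_{t'}^{t''}c\,dt-\frac b\beta\,c(\cdot,t').$$
By Lemma 5.2, for $G\subset A$,
$$\int_Gw_\infty\ge(1-L^{-3})\int_G(c(x,t')-2)_+\,dx-C\omega^2L^{-1/4}. \tag{5.1}$$
The first inequality follows from Lemma 5.1, with $t'=t_1$.

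For the second one, take any nucleus, and let $\bar z$ be the average of $z$ over $[\hat t,t_0+L^{20}]$. By (4.2) and Lemma 3.2,
$$\int\bar z\,d\mu\le1/K+L^{-18},\qquad\|\nabla\bar z\|_2^2\le CL^{-18}.$$
Lemma A.1 shows that the mean of $\bar z$ on $\Omega_L$ is at most $2/K$.

On this time interval, $\int u\ge N|\Omega_L|-L^{-1}$, and $u=z$ outside $A$ by Lemma 5.3. Also, the time average of $\int_A(u-c)=\beta^{-1}\frac d{dt}\int_Ac$ is $O(L^{-1})$. Hence, at some time $t'$ in this interval,
$$\int_A(c-2)_+\ge N|\Omega_L|-CL^{-1/4},$$
and (5.1) applies.

Finally, for fixed $L$, both $\rho$ and $\rho_t$ are bounded, and $\int u\le CL^2e^{-b(t-t_0)/2}$. The iteration from Lemma 5.3, applied to $\int\rho z^q$ with constants now depending on $L$, gives $\|z\|_\infty\le C(L)e^{-b(t-t_0)/2}$. The decay of $u$ and $c$ follows. ∎

*Proof of Theorem 2.3.* Fix a large $L$, and apply the above results with $\varepsilon/2$ in place of $\varepsilon$. Choose $t_\infty>t_0+L^{20}$ so that $u,c\le L^{-11}$ at time $t_\infty$ for every solution of (3.1).

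By Lemma A.2, any sequence $d_c\to0$ has a subsequence along which the solutions of (1.1) converge, uniformly on $[0,t_\infty]$, to a solution of (3.1). For small $d_c$ in this subsequence, we have $u,c\le L^{-10}$ and $n\le2b^2$ at $t_\infty$. By the maximum principle, chemotaxis never acts again, and $u\le L^{-10}e^{-b(t-t_\infty)/2}$. So the solution is global, and $0\le w_\infty-w(t_\infty)\le2L^{-10}$. The same tail bound holds for (3.1).

Assertion (i) now follows from Lemmas 4.4 and 5.3. Assertions (ii) and (iii) follow from Proposition 5.4. Since the sequence was arbitrary, they hold for all small $d_c$. ∎

## 6. Rings and spots

It remains to verify Definition 2.2 in the two examples. In both, (P1) is obvious.

*Proof of Corollary 2.4.* Here $y$ shields $\xi$ if and only if $|\xi-y|^2<\lambda(|\xi|-|y|)$. A point with $k\lambda<|\xi|<(k+1)\lambda$ is shielded by its radial projection on the $k$-th circle, which gives (P2).

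If $|\xi|$ is slightly larger than $k\lambda$ and $y'$ lies on an earlier circle, then $|\xi-y'|\ge|\xi|-|y'|>\lambda$. This gives (P3). Finally, $\lambda L=4\sqrt2\log(1/(N-1))$. ∎

*Proof of Corollary 2.5.* Let $q=\sin^2(\pi/2m)$ and $r_0=R$. Row $k$ consists of the points $r_ke^{i\pi(2j+k)/m}$. Define
$$\zeta(\xi)=\frac{2qR^2}a\Big(1-\frac{\operatorname{dist}(\xi,\text{row }0)}q\Big)_+.$$
Each point of $\operatorname{supp}\zeta$ outside row $0$ is shielded by the nearest point of that row, because $d^2<8R^2d$ for $0<d\le q$.

Now let $\zeta(\xi)=0$, and put $r=|\xi|>0$ and $t=r_k-r$. A point of row $k$ at angular distance $\phi$ from $\xi$ shields $\xi$ if and only if
$$\sin^2\frac\phi2<f_k(r):=\frac{t(\lambda-t)+8qR^2\,\mathbf 1_{\{k=0\}}}{4rr_k}.$$
So row $k$ shields the whole circle of radius $r$ when $f_k(r)>q$. For $k<J$, define $r_{k+1}$ as the root of $f_k=q$ of the form $r_k-\lambda+O(q)$. On the circle $r=r_{k+1}$, row $k$ shields exactly the points outside row $k+1$.

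We have $f_0>q$ on $(r_1,R]$. For $k\ge1$, we have $f_k>q$ on $(r_{k+1},r_k)$, except in a layer $0<t\le O(q)$. For $k=J$, this holds on $(0,r_J)$, and the origin is shielded because $r_J<\lambda$.

In the exceptional layer, a Taylor expansion as $m\to\infty$ gives
$$f_k+f_{k-1}=q+\frac{\lambda t}{4r_k}\Big(\frac1{r_k}-\frac1{r_{k-1}}+o(1)\Big)>q.$$
The angular distances from $\xi$ to rows $k$ and $k-1$ are $\phi$ and $\pi/m-\phi$, and
$$\sin^2\frac\phi2+\sin^2\Big(\frac\pi{2m}-\frac\phi2\Big)\le q.$$
Thus one of the two rows shields $\xi$, which proves (P2).

For (P3), move a point of row $k\ge1$ slightly inward along its ray. There $f_{k-1}<q$, while $f_j<0$ for $j\le k-2$. For row $0$, there is nothing to check. ∎

## Appendix A. Auxiliary estimates

**Lemma A.1.** *Let $\mathcal O$ be $\Omega_L$ or $B_1(x)\cap\Omega_L$ with $x\in\overline\Omega_L$. Let $\mu$ be a probability measure on $\mathcal O$ with density at most $e^M$, where $M\ge\log L$. Then*
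$$\Big|\int f\,d\mu-\frac1{|\mathcal O|}\int_{\mathcal O}f\,dx\Big|\le C\sqrt M\,\|\nabla f\|_{L^2(\mathcal O)}.$$
*If $f$ vanishes on a subset of $\Omega_L$ of measure at least $1$, then $\|f\|_2^2\le CL^2\log L\,\|\nabla f\|_2^2$.*

*Proof.* We use the Trudinger inequality on planar convex domains of bounded eccentricity. With respect to normalized Lebesgue measure, the $L^q$-norm of $f$ minus its mean is at most $C\sqrt q\,\|\nabla f\|_2$. The Hölder inequality with $q=M$ gives the first estimate. For the second one, take $\mu$ uniform on the zero set and use the Poincaré inequality. ∎

**Lemma A.2.** *Fix $L$ and $t_\infty$. For small $d_c$, the solution of (1.1) exists on $[0,t_\infty]$. Every sequence $d_c\to0$ has a subsequence along which the solutions converge uniformly to a solution of (3.1) in the class used in Section 3.*

*Proof.* In this proof, constants may depend on $L$ and $t_\infty$, but not on $d_c$. Put $M=NKc^*$, and let $t_*\le t_\infty$ be maximal such that $u\le M+1$ on $[0,t_*)$. On this interval, $c$ and $z=ue^{-\chi(c)}$ are bounded. For $t\le1$, we have $\chi'(c)=0$. For $t\ge1$,
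$$z_t=\Delta z+\chi'\nabla c\cdot\nabla z-z\chi'c_t+rz,$$
with $\chi'$ uniformly bounded.

Maximal regularity for the equation for $c$ bounds $c_t$ in $L^6$ on $(1,t_*)$. Its constant is independent of $d_c$, by scaling in time. Maximal regularity for $z$ and the inequality $\|\nabla z\|_{12}^2\le C\|z\|_\infty\|z\|_{W^{2,6}}$ give
$$\int_0^t\big(\|z_t\|_6^6+\|z\|_{W^{2,6}}^6\big)\le C+C\int_0^t\|\nabla c\|_{12}^{12}.$$
The Neumann heat semigroup is bounded on $W^{1,12}$, and $|\nabla u|\le C(|\nabla z|+|\nabla c|)$. Hence
$$\|\nabla c(t)\|_{12}^{12}\le C+C\int_0^t\big(\|\nabla z\|_{12}^{12}+\|\nabla c\|_{12}^{12}\big)\le C+C\int_0^t\|\nabla c\|_{12}^{12}.$$
By the Gronwall lemma, all these norms are bounded. So the solution extends to $t_*$, and $z$, $c$, $n$ are equicontinuous.

A subsequence converges uniformly to a solution of (3.1) on the limit interval. The bound $z\le N$ in Lemmas 3.1 and 3.2 holds on any interval of existence, so the limit satisfies $u\le M$. Therefore the level $M+1$ is not reached for small $d_c$, and $t_*=t_\infty$. ∎

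## References

1. N. D. Alikakos, *$L^p$ bounds of solutions of reaction-diffusion equations*, Comm. Partial Differential Equations 4 (1979).
2. A. Aotani, M. Mimura, T. Mollee, *A model aided understanding of spot pattern formation in chemotactic E. coli colonies*, Japan J. Indust. Appl. Math. 27 (2010).
3. D. G. Aronson, H. F. Weinberger, *Multidimensional nonlinear diffusion arising in population genetics*, Adv. Math. 30 (1978).
4. M. P. Brenner, L. S. Levitov, E. O. Budrene, *Physical mechanisms for chemotactic pattern formation by bacteria*, Biophys. J. 74 (1998).
5. E. O. Budrene, H. C. Berg, *Complex patterns formed by motile cells of Escherichia coli*, Nature 349 (1991).
6. E. O. Budrene, H. C. Berg, *Dynamics of formation of symmetrical patterns by chemotactic bacteria*, Nature 376 (1995).
7. R. Celiński, D. Hilhorst, G. Karch, M. Mimura, P. Roux, *Mathematical treatment of PDE model of chemotactic E. coli colonies*, arXiv:2003.06010.
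8. Z. Darbenas, M. Oliver, *Breakdown of Liesegang precipitation bands in a simplified fast reaction limit of the Keller–Rubinow model*, arXiv:1911.09084.
9. E. B. Davies, *Explicit constants for Gaussian upper bounds on heat kernels*, Amer. J. Math. 109 (1987).
10. S. Douady, Y. Couder, *Phyllotaxis as a dynamical self organizing process, I–III*, J. Theor. Biol. 178 (1996).
11. L. C. Evans, P. E. Souganidis, *A PDE approach to geometric optics for certain semilinear parabolic equations*, Indiana Univ. Math. J. 38 (1989).
12. Y. Guo, H. J. Hwang, *Pattern formation (I): The Keller–Segel model*, arXiv:math/0509305.
13. C. Henderson, M. Rezek, *Traveling waves for the Keller–Segel–FKPP equation with strong chemotaxis*, arXiv:2304.10024.
14. D. Hilhorst, R. van der Hout, M. Mimura, I. Ohnishi, *A mathematical study of the one-dimensional Keller and Rubinow model for Liesegang bands*, J. Stat. Phys. 135 (2009).
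15. J. B. Keller, S. I. Rubinow, *Recurrent precipitation and Liesegang rings*, J. Chem. Phys. 74 (1981).
16. F. Kong, M. Ward, J. Wei, *Existence, stability and slow dynamics of spikes in a 1D minimal Keller–Segel model with logistic growth*, arXiv:2307.15896.
17. P. I. Plotnikov, *Passing to the limit with respect to viscosity in an equation with variable parabolicity direction*, Differential Equations 30 (1994).
18. R. Tyson, S. R. Lubkin, J. D. Murray, *Model and analysis of chemotactic bacterial patterns in a liquid medium*, J. Math. Biol. 38 (1999).
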